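\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[A short proof that $C_p^2\times C_n$ and $C_p^2\times C_q^2$ are DCI-groups]
{A short proof that $\boldsymbol{C_p^2\times C_n}$ and
$\boldsymbol{C_p^2\times C_q^2}$ are DCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs, Muzychuk, P\'alfy, Ryabov and Somlai showed that $C_p\times C_n$ and
$C_p^2\times C_q^2$ are DCI-groups, where $p$ and $q$ are distinct primes and $n$ is square-free. We give a short, self-contained proof of both results, based on Sylow's theorem and Schur's congruences. It needs no product theory of S-rings, no finite geometry and no computer calculation.
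\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Cayley isomorphism problem goes back to a question posed by \'Ad\'am~\cite{adam} in 1967: if two circulant graphs of order $n$ are isomorphic, must some unit of $\Z_n$ carry one connection set to the other?

The question makes sense for every finite group \cite{B,BF}, but we only need abelian groups, which we write additively. For $S\subseteq G$, the \emph{Cayley digraph} $\cay(G,S)$ has vertex set $G$ and arcs $(g,g+s)$, where $g\in G$ and $s\in S$. One calls $G$ a \emph{DCI-group} if $\cay(G,S)\cong\cay(G,T)$ implies $T=\gamma(S)$ for some $\gamma\in\aut(G)$.

Not all cyclic groups have this property \cite{ET}, but Muzychuk~\cite{M1} proved that those of square-free order do. So does $C_p^2$ for every prime $p$ \cite{Go,AN}. Kov\'acs and Muzychuk~\cite{KM} settled $C_p^2\times C_q$ and conjectured that the property passes to direct products of groups of coprime orders; see \cite{P} for a recent account. Two principal cases of their conjecture are due to Kov\'acs, Muzychuk, P\'alfy, Ryabov and Somlai.

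\begin{thm}[\cite{KMPRS}]\label{main1}
Let $p$ be a prime and let $n$ be square-free, possibly divisible by $p$. Then $C_p\times C_n$ is a DCI-group.
\end{thm}

\begin{thm}[\cite{KMPRS}]\label{main2}
The group $C_p^2\times C_q^2$ is a DCI-group for any two distinct primes $p$ and $q$.
\end{thm}

The proof in \cite{KMPRS} rests on criteria for star products and generalised wreath products of Schur rings (S-rings), drawn from several earlier papers. For Theorem~\ref{main2} it also needs an analysis of primitive rational S-rings, translation nets, a long case distinction, and a computer-generated catalogue for the order $36$. More recently, Dobson and Morris~\cite{DM} used $5/2$-closed groups to give a new proof for abelian groups whose order is square-free or twice square-free. Wu, Qin, Yu and Gao~\cite{WQYG} reduced the isomorphism problem for abelian groups of cube-free order to the Sylow subgroups, under the additional hypothesis that there is a chain of block systems with prime steps.

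We prove both theorems directly, by improving a given isomorphism. The set of isomorphisms is invariant under conjugation by multipliers. Sylow's theorem, followed by averaging over the multipliers, therefore gives an isomorphism that is affine on a coset of a chosen Sylow subgroup (Lemma~\ref{affine}). For $C_p^2\times C_q^2$, we then count the cosets on which an isomorphism can be made affine (Lemma~\ref{noline}). This count replaces the nets and the catalogue, and it works for all pairs of primes.

The remaining ideas have earlier sources. Lemma~\ref{closure} consists of standard facts about S-rings, including Schur's theorems on multipliers \cite[\S23]{W}. Lemma~\ref{slice} is the counting argument of \cite[Lemma~6.2]{KMPRS}. The use of Sylow's theorem goes back to Babai~\cite{B}, and a comparison of the two primes related to ours occurs in \cite[Lemma~3.5]{KMPRS}. Our extremal choice of an isomorphism corresponds to the minimal overgroups of Hirasaka and Muzychuk~\cite{HM}. The passage to powers in Lemma~\ref{hall} also appears in \cite[Lemma~3.1]{WQYG}. The two cases of Section~\ref{sec:proof1} parallel the first two claims of \cite[Section~5]{KMPRS}, and the first case recovers a decomposition due to Somlai and Muzychuk~\cite{SM}. None of these results is assumed below.

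\medskip

Section~\ref{sec:rings} collects what we need about S-rings, and Section~\ref{sec:affine} contains the averaging argument. In Section~\ref{sec:min} we set up a common induction for the two theorems. It is completed for Theorem~\ref{main1} in Section~\ref{sec:proof1} and for Theorem~\ref{main2} in Section~\ref{sec:proof2}.

\medskip

\noindent{\bf Notation.}
Throughout, $G$ is a subgroup of one of the groups in the two theorems. If $G\ne\{0\}$, then $G$ is itself of one of the two types. Since $G$ is a direct sum of groups of prime order, its subgroups have complements, and subgroups of equal order are isomorphic.

For $X\subseteq G$ and $m\in\Z$, we put $X^\#=X\setminus\{0\}$, $mX=\{mx:x\in X\}$ and $\rad(X)=\{g\in G:g+X=X\}$.

For a prime $p$ dividing $|G|$, we write $G=G_p\oplus G_{p'}$, where $G_p$ is the Sylow $p$-subgroup. For $k\in\F_p^*$, the \emph{$p$-multiplier} $\mu_k$ is the automorphism that multiplies $G_p$ by $k$ and fixes $G_{p'}$ pointwise. It is multiplication by a positive integer coprime to $|G|$.

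We regard the group ring $\Z G$ as the ring of functions $G\to\Z$ under convolution, and $\underline{X}$ denotes the characteristic function of $X$. Maps are composed from right to left.

\section{S-rings}\label{sec:rings}

Let $f$ be a permutation of $G$ with $f(0)=0$. We call $X\subseteq G$ an \emph{$f$-set} if
$$
f(g+X)=f(g)+f(X)\quad\text{for all } g\in G,
$$
that is, if $f$ is an isomorphism from $\cay(G,X)$ to $\cay(G,f(X))$. The set $\{0\}$ is an $f$-set, and $f$-sets are closed under unions, intersections and complements. Hence the minimal non-empty $f$-sets partition $G$. They are called the \emph{basic sets}. A subgroup that is an $f$-set is called an \emph{$f$-subgroup}.

Given a prime $p$ dividing $|G|$ and $h\in G_{p'}$, the \emph{$p$-slice} of a set $X$ at $h$ is
$$
X_h=\{x\in G_p: x+h\in X\}.
$$
We also put $X^{[p]}=\{h\in G_{p'}: p\nmid |X_h|\}$.

\begin{lem}\label{closure}
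Let $X$ and $Y$ be $f$-sets.
\begin{enumerate}[{\rm (i)}]
\item $X+Y$ is an $f$-set, and $f(X+Y)=f(X)+f(Y)$.
\item $\langle X\rangle$ and $\rad(X)$ are $f$-subgroups. If $X$ is a subgroup, then so is $f(X)$.
\item If $m>0$ is coprime to $|G|$, then $mX$ is an $f$-set and $f(mX)=mf(X)$.
\item If $p$ is a prime dividing $|G|$, then $X^{[p]}$ is an $f$-set and $f(X^{[p]})=f(X)^{[p]}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f(g+X+Y)=f(g+X)+f(Y)=f(g)+f(X)+f(Y)$, which gives (i). The assertions in (ii) about $\langle X\rangle$ and $f(X)$ follow from (i). Also, $g+X=h+X$ is equivalent to $f(g)+f(X)=f(h)+f(X)$. Thus $f$ is an isomorphism from $\cay(G,\rad(X))$ to $\cay(G,\rad(f(X)))$, which completes (ii).

For $a\in\Z G$ put $a^f=a\circ f^{-1}$. Let $\A$ consist of those $a$ for which
$$
a(h-g)=a^f(f(h)-f(g))\quad\text{for all } g,h\in G.
$$
(This is the S-ring spanned by the $f$-sets.) The formula $(ab)(h-g)=\sum_{u\in G}a(u-g)b(h-u)$ shows that $a,b\in\A$ implies $ab\in\A$ and $(ab)^f=a^fb^f$. Moreover, if $a\in\A$ and $r$ is a prime, then $\{g:r\nmid a(g)\}$ is an $f$-set, with image $\{g:r\nmid a^f(g)\}$.

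Apply this to $a=\underline{X}^{\,m}$, where $m$ is a power of $r$. Then $a^f=\underline{f(X)}^{\,m}$, and every $Z\subseteq G$ satisfies
$$
\underline{Z}^{\,m}\equiv\sum_{z\in Z}\underline{\{mz\}}\pmod r.
$$
Taking $m=r\nmid|G|$ gives (iii) for primes, and hence in general. For (iv), take $r=p$ and $m=p^e$ with $e\geqslant1$ and $m\equiv1\pmod{|G_{p'}|}$. Multiplication by $m$ is then the projection onto $G_{p'}$.
\end{proof}

By (i), there is a largest $f$-subgroup contained in $G_{p'}$. We denote it by $V_p$. By (ii) and (iv), $X^{[p]}\subseteq V_p$ for every $f$-set $X$.

\begin{lem}\label{slice}
Let $X$ be a basic set, let $p$ be a prime dividing $|G|$, and let $h\in G_{p'}$.
\begin{enumerate}[{\rm (i)}]
\item If $X$ meets $G_{p'}$, then $kX_h=X_h$ for all $k\in\F_p^*$.
\item If $h\notin V_p$, then $p$ divides $|X_h|$.
\item If $h\in X\setminus V_p$, then $X_h$ is a non-trivial subgroup of $G_p$.
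\end{enumerate}
\end{lem}
\begin{proof}
In (i), the $f$-set $\mu_k(X)$ meets $X$ and has the same size, so it equals $X$. Part (ii) restates $X^{[p]}\subseteq V_p$. In (iii), part (i) shows that $X_h$ consists of $0$ and the non-zero elements of $j$ subgroups of order $p$, where $0\leqslant j\leqslant p+1$. By (ii), $p$ divides $1+j(p-1)$, so $j=1$ or $j=p+1$.
\end{proof}

\section{Affine restrictions of isomorphisms}\label{sec:affine}

Let $I(f)$ be the set of all permutations $\varphi$ of $G$ such that
$$
\varphi(g+X)=\varphi(g)+f(X)\quad\text{for all $g\in G$ and all $f$-sets $X$.}
$$
It contains $f$, and it is closed under composition with translations on either side.

Fix a prime $p$ dividing $|G|$, and put $P=G_p$. We say that a set $J$ of permutations of $G$ is \emph{$p$-stable} if it is non-empty and satisfies the following conditions:
\begin{enumerate}[{\rm (a)}]
\item $\varphi_1\varphi_2^{-1}\varphi_3\in J$ whenever $\varphi_1,\varphi_2,\varphi_3\in J$;
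\item $J$ is closed under composition, on either side, with translations by elements of $P$;
\item $J$ is closed under conjugation by the $p$-multipliers.
\end{enumerate}
The set $I(f)$ is $p$-stable: (a) and (b) are clear, and (c) follows from Lemma~\ref{closure}(iii).

A permutation $\varphi$ is \emph{affine on $h+P$} if there is an $\alpha\in\aut(P)$ such that $\varphi(h+x)=\varphi(h)+\alpha(x)$ for all $x\in P$.

\begin{lem}\label{affine}
Let $J$ be $p$-stable, and let $D\subseteq G_{p'}$ with $p\nmid|D|$. Suppose that all members of $J$ map $D+P$ onto the same set. Then some member of $J$ is affine on $h+P$ for some $h\in D$.
\end{lem}
\begin{proof}
Let $T$ be the group of translations by elements of $P$, and take $\varphi\in J$. By (a), $B=\varphi^{-1}J$ is a group. It preserves $D+P$, and by (b) it contains $T$ and $\varphi^{-1}T\varphi$. By Sylow's theorem, after replacing $\varphi$ with a suitable member of $\varphi B=J$, we may assume that $S=\langle T,\varphi^{-1}T\varphi\rangle$ is a $p$-group.

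Each $S$-orbit is a union of $P$-cosets, and their number is a power of $p$. Since $p\nmid|D|$, some orbit is a single coset $h+P$ with $h\in D$. This coset is also an orbit of $\varphi^{-1}T\varphi$, so its image under $\varphi$ is a coset $h'+P$ with $h'\in G_{p'}$. By (b) we may assume that $\varphi(h)=h'$. Write $\varphi(h+x)=h'+\sigma(x)$ for $x\in P$. Then $\sigma(0)=0$, and the regular groups $T$ and $\sigma^{-1}T\sigma$ on $P$ generate a $p$-group $\overline S$. If $|P|=p$, these two groups coincide, so $\sigma$ is linear and we are done.

Let $|P|=p^2$. A regular abelian group is its own centraliser, so a central element of $\overline S$ of order $p$ lies in both groups. This gives $e_1,e_1'\in P^\#$ with $\sigma(x+e_1)=\sigma(x)+e_1'$ for all $x\in P$. On the $p$ cosets of $\langle e_1\rangle$, the group $\overline S$ induces a group of order $p$. Hence, as in the case $|P|=p$, the map $P/\langle e_1\rangle\to P/\langle e_1'\rangle$ induced by $\sigma$ is linear. Choose $e_2\in P\setminus\langle e_1\rangle$ and put $e_2'=\sigma(e_2)$. Then
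\begin{equation}\label{eq:shear}
\varphi(h+se_1+te_2)=h'+(s+b(t))e_1'+te_2'\qquad(s,t\in\F_p)
\end{equation}
for some function $b:\F_p\to\F_p$ with $b(0)=0$.

Keep $h$, $h'$ and the two bases fixed, and let $E$ be the set of all functions that occur in \eqref{eq:shear} for some member of $J$. By (a), $E$ is closed under $(b_1,b_2,b_3)\mapsto b_1-b_2+b_3$, so it is an affine space over $\F_p$. By (c), it contains $t\mapsto k^{-1}b(kt)$ for each $k\in\F_p^*$. Therefore it contains the mean
$$
\bar b(t)=\frac1{p-1}\sum_{k\in\F_p^*}k^{-1}b(kt).
$$
Since $\bar b(t)=t\,\bar b(1)$ for all $t$, the corresponding member of $J$ is affine on $h+P$.
\end{proof}

\begin{cor}\label{linear}
Some $\varphi\in I(f)$ restricts to an automorphism $\alpha$ of $P$. In particular, $\alpha(X\cap P)=f(X)\cap P$ for every $f$-set $X$.
\end{cor}
\begin{proof}
Lemma~\ref{affine}, with $J=I(f)$ and $D=G_{p'}$, gives a $\psi\in I(f)$ that is affine on some coset $h+P$. Put $\varphi(g)=\psi(h+g)-\psi(h)$.
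\end{proof}

\section{Minimal counterexamples}\label{sec:min}

Any isomorphism $\cay(G,S)\to\cay(G,T)$ can be composed with a translation to give an isomorphism $f$ fixing $0$. Then $S$ is an $f$-set and $f(S)=T$. So Theorems~\ref{main1} and~\ref{main2} both follow from the next statement.

\begin{thm}\label{main}
For every permutation $f$ of $G$ fixing $0$, there is a $\gamma\in\aut(G)$ such that $\gamma(X)=f(X)$ for all $f$-sets $X$.
\end{thm}

Of course, it suffices to check the basic sets. For the rest of the paper, let $(G,f)$ be a counterexample with $|G|$ minimal and, subject to this, with as many $f$-sets as possible. Clearly $G\ne\{0\}$. The choice has three consequences.

\begin{enumerate}[{\rm (M1)}]
\item If $\varphi\in I(f)$ fixes $0$, then every $f$-set $X$ is a $\varphi$-set and $\varphi(X)=f(X)$. Thus $\varphi$ is also a counterexample, so the $\varphi$-sets are exactly the $f$-sets, and we may replace $f$ with $\varphi$. By Corollary~\ref{linear}, we may therefore assume that $f$ restricts to an automorphism of any one chosen Sylow subgroup.
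\item The $f^{-1}$-sets are the images of the $f$-sets. Hence $(G,f^{-1})$ is a counterexample with the same extremal properties.
\item If $U$ is a proper $f$-subgroup, then there is a group isomorphism $\beta:U\to f(U)$ with $\beta(Y)=f(Y)$ for all $f$-sets $Y\subseteq U$. To see this, identify the isomorphic groups $U$ and $f(U)$, and apply the theorem to $f|_U$.
\end{enumerate}

\begin{lem}\label{hall}
If $p$ is a prime dividing $|G|$, then $G_{p'}$ is not an $f$-subgroup.
\end{lem}
\begin{proof}
Suppose that $H=G_{p'}$ is an $f$-subgroup, so that $f(H)=H$. By (M1) we may assume that $f$ restricts to some $\alpha\in\aut(G_p)$. Then $f(x+H)=\alpha(x)+H$ for all $x\in G_p$. So $f$ induces an automorphism of $G/H$, and every coset of $H$ is an $f$-set.

Each basic set therefore has the form $X=x+Y$, with $f(X)=\alpha(x)+Y'$, where $x\in G_p$ and $Y,Y'\subseteq H$. Here $Y=X^{[p]}$ and $Y'=f(X)^{[p]}$. By Lemma~\ref{closure}(iv), $Y$ is an $f$-set and $f(Y)=Y'$. Take $\beta$ from (M3) for the subgroup $H$. Then $\alpha\oplus\beta$ maps every basic set $X$ to $f(X)$, a contradiction.
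\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}

In this section we exclude the following type of minimal counterexample:
\begin{quote}
$G=P\oplus C$, where $P\cong C_p$ or $C_p^2$, and $C$ is cyclic of square-free order coprime to $p$.
\end{quote}
For every prime $q$ dividing $|C|$ and every basic set $X$, Lemma~\ref{slice}(ii) gives
\begin{equation}\label{eq:full}
g\in X\setminus(V_q+G_q)\implies g+G_q\subseteq X.
\end{equation}
By a maximal $f$-subgroup we mean one that is maximal among the proper $f$-subgroups.

\medskip

\noindent{\bf Case 1.} Some maximal $f$-subgroup $U$ does not contain $C$.

\medskip

Choose a prime $q$ that divides $|C|$ but not $|U|$, and put $Q=G_q$. Then $U=V_q$ by maximality, and $U+Q\ne G$ by Lemma~\ref{hall}. Let $R$ be the smallest $f$-subgroup containing $Q$. By maximality, $U+R=G$.

Let $X$ be a basic set outside $U$, and put $Y=X^{[q]}$, an $f$-set contained in $U$. Since $U+\langle X\rangle=G$, the set $X$ is not contained in $U+Q$. By \eqref{eq:full} it contains a coset of $Q$, and so it meets $G_{q'}$. Lemma~\ref{slice}(i) now shows that the $q$-slice of $X$ at an element $u\in U$ is either empty or $Q^\#$. The latter happens exactly when $u\in Y$. Together with \eqref{eq:full}, this means that $X\cup Y$ is a union of $Q$-cosets. Hence $R\leqslant\rad(X\cup Y)$ by Lemma~\ref{closure}(ii). Every $R$-coset meets $U$, so $X\cup Y=Y+R$. We conclude that
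$$
X=(Y+R)\setminus U\quad\text{and}\quad f(X)=(f(Y)+f(R))\setminus f(U).
$$

Take $\beta:U\to f(U)$ from (M3), and write $R=(U\cap R)\oplus W$ and $f(R)=f(U\cap R)\oplus W'$. Then $G=U\oplus W=f(U)\oplus W'$ and $W\cong W'$. Extend $\beta$ to an automorphism $\gamma$ of $G$ with $\gamma(W)=W'$. As $\beta(U\cap R)=f(U\cap R)$, we have $\gamma(R)=f(R)$. The displayed formulas now give $\gamma(X)=f(X)$ for every basic set $X$ outside $U$. The same holds inside $U$ by the choice of $\beta$, a contradiction.

\medskip

\noindent{\bf Case 2.} Every maximal $f$-subgroup contains $C$.

\medskip

By Lemma~\ref{hall}, $C$ is not an $f$-subgroup. So $|P|=p^2$, and every maximal $f$-subgroup has index $p$. Two distinct ones would intersect in $C$. Hence there is exactly one, say $U$, and it contains all proper $f$-subgroups. In particular, $V_q+G_q\leqslant U$ for every prime $q$ dividing $|C|$.

Let $X$ be a basic set outside $U$. By \eqref{eq:full}, the proper $f$-subgroup $\rad(X)$ contains $C$. It is different from $C$, so it equals $U$. Thus $X$ is a union of $U$-cosets.

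By (M1) we may assume that $f$ restricts to an automorphism of $P$. Choose $x\in P\setminus U$, and take $\beta$ from (M3). Then $f(ix+U)=if(x)+f(U)$ for all $i\in\F_p$. So the automorphism $ix+u\mapsto if(x)+\beta(u)$, where $u\in U$, maps every basic set $X$ to $f(X)$, again a contradiction.

\medskip

Subgroups of the groups in Theorem~\ref{main1} are trivial or of the same type, so that theorem is proved.

\section{Proof of Theorem~\ref{main2}}\label{sec:proof2}

It remains to exclude the following type of minimal counterexample:
\begin{quote}
$G=P\oplus Q$, where $P\cong C_p^2$, $Q\cong C_q^2$ and $p>q$.
\end{quote}
Note that $p$ is odd. By Lemma~\ref{hall}, neither $P$ nor $Q$ is an $f$-subgroup. In this section $X_h$ always denotes the $p$-slice of $X$ at $h\in Q$.

\begin{lem}\label{noline}
No $q$-slice of an $f$-set is a subgroup of order $q$.
\end{lem}
\begin{proof}
Suppose that $M=\{h\in Q:x_0+h\in X\}$ is a subgroup of order $q$, where $X$ is an $f$-set and $x_0\in P$. We first prove the following.

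\begin{itemize}
\item[$(*)$] Let $a$ be an automorphism of $\cay(G,Z)$ for all $f$-sets $Z$. If $a$ acts on a coset $h+P$ as a translation by an element of $P$, then $a$ preserves $h+M+P$.
\end{itemize}

Replacing $a$ with $g\mapsto a(h+g)-a(h)$, we may assume that $h=0$ and that $a$ fixes $P$ pointwise. Let $a(y+k)=y'+k'$, where $y,y'\in P$ and $k,k'\in Q$, and put $u=y'-y$. For every $f$-set $Z$, the map $a$ preserves each set $z+Z$ with $z\in P$. Hence $y-z\in Z_k$ if and only if $y'-z\in Z_{k'}$, that is, $Z_{k'}=Z_k+u$. Applying this to $X$ and to its image under the $p$-multiplier $\mu_{-1}$, we get
$$
X_k+u=X_{k'}=X_k-u.
$$
So $2u\in\rad(X_k)$. As $p$ is odd, $u\in\rad(X_k)$ and $X_{k'}=X_k$. Since $M=\{k\in Q:x_0\in X_k\}$, this proves $(*)$.

Now choose $\varphi\in I(f)$ that is affine on as many $P$-cosets as possible. Let $\Sigma$ be the set of those $h\in Q$ for which $\varphi$ is affine on $h+P$. For $h\in\Sigma$ we can write
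$$
\varphi(h+x)=v_h+\alpha_h(x)+u_h\qquad(x\in P),
$$
where $v_h\in Q$, $\alpha_h\in\aut(P)$ and $u_h\in P$. Let $J$ consist of the members of $I(f)$ that have this form for all $h\in\Sigma$, with the same $v_h$ and $\alpha_h$ but arbitrary $u_h\in P$. The operations in (a)--(c) change only the $u_h$, so $J$ is $p$-stable. By the choice of $\varphi$, no member of $J$ is affine on a further coset. Lemma~\ref{affine} therefore shows that $p$ divides $|D|$ whenever $D\subseteq Q\setminus\Sigma$ and all members of $J$ map $D+P$ onto the same set.

This applies to $D=Q\setminus\Sigma$. It also applies to $D=(h+M)\setminus\Sigma$ for each $h\in\Sigma$, as we see by using $(*)$ with $a=\varphi^{-1}\psi$ for $\psi\in J$. The latter set has fewer than $p$ elements, so it is empty. Thus $\Sigma$ is a union of $M$-cosets, and $|Q\setminus\Sigma|$ is divisible by both $p$ and $q$. Since $pq>q^2$, we obtain $\Sigma=Q$.

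Consequently, $\varphi(g+P)=\varphi(g)+P$ for all $g\in G$. Applying (M1) to $g\mapsto\varphi(g)-\varphi(0)$ shows that $P$ is an $f$-subgroup, a contradiction.
\end{proof}

The $f$-subgroup $V_p$ is properly contained in $Q$, and it is its own $q$-slice at $0$. Hence $V_p=\{0\}$ by Lemma~\ref{noline}. Put $L=V_q$. This is a proper subgroup of $P$, so $|L|\leqslant p$.

\medskip

\noindent{\bf Claim 1.} If $x\in P\setminus L$, then $x+Q$ lies in a single basic set.

\medskip

Consider the basic set containing $x$. By Lemma~\ref{slice}(iii), its $q$-slice at $x$ is a non-trivial subgroup of $Q$. By Lemma~\ref{noline}, this subgroup is $Q$.

\medskip

\noindent{\bf Claim 2.} If $h\in Q^\#$, then $h+L$ lies in a single basic set.

\medskip

Suppose not, and let $X$ be the basic set containing $h$. Then $|L|=p$, and by Lemma~\ref{slice}(iii), $N=X_h$ is a subgroup of order $p$ different from $L$. By Claim~1, $X_k\setminus L=N^\#$ for all $k\in Q$. If $k\ne0$, then $p$ divides $|X_k|$ by Lemma~\ref{slice}(ii), so $|X_k\cap L|=1$. Since $X_k=-X_k$ by Lemma~\ref{slice}(i) and $p$ is odd, this gives $X_k\cap L=\{0\}$. Also $X\cap L=\emptyset$, because $L$ is an $f$-set not containing $h$. Hence $X=W^\#$, where $W=N+Q$.

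Thus $G=L\oplus W$ is a direct sum of $f$-subgroups, and $G=f(L)\oplus f(W)$. For $l\in L$ and $w\in W$, the element $f(l+w)$ lies in both $f(l)+f(W)$ and $f(w)+f(L)$, so it equals $f(l)+f(w)$. By (M1) we may assume that $f$ is additive on $P$. It follows that $\{l\}$ is an $f$-set for every $l\in L$. By Lemma~\ref{closure}(i), translation by $l$ then permutes the basic sets, so these are precisely the sets $\{l\}$ and $l+W^\#$ with $l\in L$. For any group isomorphism $\theta:W\to f(W)$, the automorphism $f|_L\oplus\theta$ maps each of them to its image under $f$. This contradiction proves Claim~2.

\medskip

Define $\pi_L:G\to P\cup Q$ by setting, for $x\in P$ and $h\in Q$,
$$
\pi_L(x+h)=
\begin{cases}
h&\text{if $x\in L$ and $h\ne0$,}\\
x&\text{otherwise.}
\end{cases}
$$
By the two claims, $g$ and $\pi_L(g)$ always lie in the same basic set. By (M2), the same is true for $f^{-1}$, with $f(L)$ in place of $L$.

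Apply Corollary~\ref{linear} separately to $p$ and to $q$. We obtain $\alpha\in\aut(P)$ and $\beta\in\aut(Q)$ such that
$$
\alpha(X\cap P)=f(X)\cap P\quad\text{and}\quad\beta(X\cap Q)=f(X)\cap Q
$$
for all $f$-sets $X$. In particular, $\alpha(L)=f(L)$, so $\gamma=\alpha\oplus\beta$ satisfies $\gamma\pi_L=\pi_{f(L)}\gamma$. For every $f$-set $X$ and every $g\in G$, we conclude that
$$
g\in X\iff\pi_L(g)\in X\iff\gamma(\pi_L(g))\in f(X)
\iff\pi_{f(L)}(\gamma(g))\in f(X)\iff\gamma(g)\in f(X).
$$
Hence $(G,f)$ is not a counterexample. This proves Theorem~\ref{main}, and with it Theorem~\ref{main2}. \qed

\end{document}
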